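\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\quad \rule[-0.5mm]{1.9mm}{3.2mm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Zeros of the Ramanujan Polynomials}
\vskip 6mm
\begin{minipage}{4.6in}
{\bf Abstract.}
The Ramanujan polynomials $\psi_k(r,x)$ come from series inversion, and by
the work of Shor, Dumont, Ramamonjisoa and Zeng they count labeled trees
with a given number of improper edges. We prove that their zeros are all
real, that any two zeros are at least one apart, and that neighboring
polynomials interlace. For the generalization due to Chapoton, which has two
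further parameters $z$ and $t$, the zeros are always real if and only if
$(2z+t)(z+2t)\geq 0$. The proof has two parts. First, all these polynomials
arise by iterating one divided difference, a fact which also explains the
Shor recursion. Second, we extend a theorem of M.~Riesz from derivatives to
divided differences of every order. We then find the limiting distribution
of the zeros, and deduce a central limit theorem for the root degree of a
random tree with a prescribed number of improper edges.
\end{minipage}
\end{center}

\section{Introduction}

For integers $r\geq 0$ and $1\leq k\leq r+1$, the Ramanujan polynomials
$\psi_k(r,x)$ are the numerators in the expansion
\begin{equation}
\sum_{k=0}^{\infty}\frac{(x+k)^{r+k}e^{-u(x+k)}u^k}{k!}
=\sum_{k=1}^{r+1}\frac{\psi_k(r,x)}{(1-u)^{r+k}},
\end{equation}
see Berndt, Evans and Wilson \cite{BEW}. In a proof of Cayley's formula,
Shor \cite{Shor} works with the polynomials $Q_{n,k}(x)$ determined by
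\begin{equation}\label{rec}
Q_{n,k}(x)=(x+n-1)Q_{n-1,k}(x)+(n+k-2)Q_{n-1,k-1}(x),
\end{equation}
where $Q_{1,0}(x)=1$, and $Q_{n,k}(x)=0$ unless $0\leq k\leq n-1$.
Zeng \cite{Zeng} identifies the two families:
\begin{equation}\label{sub}
Q_{n,k}(x)=\psi_{k+1}(n-1,x+n).
\end{equation}

An edge from a father $u$ to a child $v$ in a rooted labeled tree is
{\em improper} if the subtree at $v$ contains a node smaller than $u$. Let
$\mathcal{T}_{n+1,k}$ be the set of trees on $\{1,\ldots,n+1\}$, rooted at
$1$, with $k$ improper edges. Building on Shor \cite{Shor} and on Dumont and
Ramamonjisoa \cite{DR}, Zeng shows that
\begin{equation}\label{trees}
Q_{n,k}(x)=\sum_{T\in\mathcal{T}_{n+1,k}}x^{\deg_T(1)-1}.
\end{equation}
Shor also finds a second recurrence relation,
\begin{equation}\label{shor}
Q_{n,k}(x)=(x-k+1)Q_{n-1,k}(x+1)+(n+k-2)Q_{n-1,k-1}(x+1),
\end{equation}
for which Chen and Guo \cite{CG} give a bijection, and Chen and Yang
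\cite{CY} a grammatical proof.

Later work has uncovered many positivity properties. Chen, Wang and Yang
\cite{CWY} prove the strong log-convexity of the sequence
$\sum_kQ_{n,k}(0)y^k$, Lin and Zeng \cite{LZ} obtain further inequalities of
this kind, and Sokal \cite{Sokal} proves Hankel total positivity. Ma and Ji
\cite{MJ} study the limit law of the number of improper edges. None of this
comes from real zeros in $y$, since already
$\sum_kQ_{3,k}(0)y^k=2+4y+3y^2$ has none. The zeros in Ramanujan's own
variable $x$ do not seem to have been examined, and they behave very
differently.

\[ \mbox{Table of $Q_{5,k}(x)$ and their zeros.} \]
\centerline{\footnotesize
\begin{tabular}{|c|r|l|}\hline
$k$ & $Q_{5,k}(x)$ & zeros\\ \hline
$0$ & $x^4+10x^3+35x^2+50x+24$ & $-1,\ -2,\ -3,\ -4$\\ \hline
$1$ & $10x^3+70x^2+150x+96$ & $-1.18,\ -2.33,\ -3.49$\\ \hline
$2$ & $45x^2+195x+190$ & $-1.48,\ -2.85$\\ \hline
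$3$ & $105x+210$ & $-2$\\ \hline
\end{tabular}}
\vskip 4mm

Let $f$ and $g$ be real polynomials with positive leading coefficients, of
degrees $d$ and $d-1$. We say that $g$ {\em interlaces} $f$, and write
$g\prec f$, if their zeros $x_j$ and $y_j$ are real and can be numbered so
that
\[ x_1\leq y_1\leq x_2\leq\cdots\leq y_{d-1}\leq x_d. \]
The interlacing is {\em strict} if all these inequalities are. The aim of
this paper is to show that the pattern of the table persists.

\begin{thm}\label{thm-ram}
Let $1\leq k\leq r$. The zeros of $\psi_k(r,x)$ are real and lie in $[1,r]$,
and any two of them differ by at least $1$. Moreover,
\[ \psi_{k+1}(r,x)\prec\psi_k(r,x)\quad\mbox{and}\quad
   \psi_k(r-1,x)\prec\psi_k(r,x). \]
\end{thm}

Chapoton has introduced a deformation of (\ref{rec}), see Guo and Zeng
\cite{GZ}. With the same boundary values, it reads
\begin{equation}\label{chap}
Q_{n,k}=[x+(n-1)(z+t)+kt]\,Q_{n-1,k}+(n+k-2)\,Q_{n-1,k-1}.
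\end{equation}
We write the solution as $Q_{n,k}(x,z,t)$, so that
$Q_{n,k}(x,1,0)=Q_{n,k}(x)$. Guo and Zeng interpret it in terms of plane
trees with $k$ improper edges. The special case $z=0$ gives the
dimensions of Chapoton's Ramanujan operad \cite{Chapoton,DK}. For this family
there is an exact dichotomy.

\begin{thm}\label{thm-chap}
Fix real numbers $z$ and $t$, and regard $Q_{n,k}=Q_{n,k}(x,z,t)$ as a
polynomial in $x$.
\begin{description}
\item[(a)] If $(2z+t)(z+2t)\geq0$, then for $0\leq k\leq n-1$ the zeros of
$Q_{n,k}$ are real and any two of them differ by at least $|z+t|$. Moreover,
$Q_{n,k}\prec Q_{n+1,k}$, and $Q_{n,k+1}\prec Q_{n,k}$ for $k\leq n-2$.
\item[(b)] If $(2z+t)(z+2t)<0$, then for each $d\geq2$ and all sufficiently
large $k$, the polynomial $Q_{k+d+1,k}$, of degree $d$, has at most one real
zero.
\end{description}
\end{thm}

The spacing of the zeros is what makes an induction possible. A theorem of
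M.~Riesz says that differentiation does not decrease the least distance
between the zeros of a real-rooted polynomial, see Stoyanoff \cite{Sto}.
Fisk \cite{Fisk} and Br\"and\'en, Krasikov and Shapiro \cite{BKS} prove the
analogue for the difference operator, and Leake and Ryder \cite{LR} prove it
for the finite difference convolution. We establish such a theorem for
divided differences of any order at unequally spaced nodes (Theorem
\ref{thm-dd}), and we show that the Ramanujan polynomials are produced by
one of these operators (Theorem \ref{thm-op}).

\section{Divided Differences and the Shor Recursion}

The divided difference $f[u_0,\ldots,u_m]$ of a polynomial $f$ is linear in
$f$, and for $f(u)=u^N$ it is the complete symmetric function of degree
$N-m$ in $u_0,\ldots,u_m$. In particular, nodes may be repeated. For a list
$\tau=(\tau_0,\ldots,\tau_m)$ of real numbers, put
\[ f_\tau(x)=f[x+\tau_0,\ldots,x+\tau_m]. \]
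If $f$ has degree $N\geq m$, then $f_\tau$ has degree $N-m$, and its leading
coefficient is $\binom Nm$ times that of $f$. The operators
$f\mapsto f_\tau$ are power series in $D=d/dx$, so they commute with each
other and with translations. We write $\tau\setminus\tau_i$ and
$\tau\cup\tau_i$ for the lists obtained by deleting and by repeating the node
$\tau_i$. The following rules are standard:
\begin{align}
f_{\tau\setminus\tau_i}-f_{\tau\setminus\tau_j}&=(\tau_j-\tau_i)f_\tau,
\label{dd1}\\
\partial f_\tau/\partial\tau_i&=f_{\tau\cup\tau_i},\label{dd2}\\
(xf)_\tau&=(x+\tau_i)f_\tau+f_{\tau\setminus\tau_i}.\label{dd3}
\end{align}

Set $h=z+t$, and define
\[ \nabla f(x)=f[x,x-h],\qquad \D f(x)=f[x,x-z,x-h], \]
\[ p_m(x)=(x+h)(x+2h)\cdots(x+mh). \]
Then $\nabla p_m=mp_{m-1}$. In Ramanujan's case, where $z=h=1$, we have
\begin{equation}\label{ramop}
\nabla f(x)=f(x)-f(x-1),\qquad \D f(x)=f(x)-f(x-1)-f'(x-1).
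\end{equation}
The next formula may be viewed as an operator form of Lagrange inversion.
We prove it directly.

\begin{thm}\label{thm-op}
For $n\geq1$ and $k\geq0$, we have
\begin{equation}\label{op}
Q_{n,k}(x,z,t)=\frac1{k!}\,\D^k\,p_{n+k-1}(x).
\end{equation}
\end{thm}

{\em Proof.} Since $\D$ lowers the degree by two, the right hand side
vanishes for $k\geq n$. So (\ref{op}) holds for $n=1$. By (\ref{dd3}) we have
$\D(xf)=(x-z)\D f+\nabla f$, and induction on $k$ gives
\[ \D^k(xf)=(x-kz)\D^kf+k\D^{k-1}\nabla f. \]
Let $n\geq2$ and $m=n+k-1$. From $p_m=(x+mh)p_{m-1}$ we obtain
\[ \D^kp_m=(x+mh-kz)\D^kp_{m-1}+k(m-1)\D^{k-1}p_{m-2}, \]
the last term being absent for $k=0$. Here $mh-kz=(n-1)h+kt$ and
$m-1=n+k-2$. After division by $k!$, this is the recurrence relation
(\ref{chap}). \qed

\vskip 2mm
For example, $Q_{3,1}=\D p_3=(3x-z-h)+6h=3x+4z+5t$. In general, $Q_{n,k}$
has degree $n-1-k$ in $x$ and a positive leading coefficient. Applying
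$\nabla$ and $\D$ to (\ref{op}), we get two relations at once.

\begin{cor}\label{cor-op}
We have
\begin{equation}\label{two}
\nabla Q_{n+1,k}=(n+k)\,Q_{n,k},\qquad \D Q_{n+1,k}=(k+1)\,Q_{n,k+1}.
\end{equation}
\end{cor}

For $z=1$ and $t=0$, the first relation says that
\[ Q_{n,k}(x)-Q_{n,k}(x-1)=(n+k-1)Q_{n-1,k}(x). \]
Subtracting this from (\ref{rec}) and replacing $x$ by $x+1$, we arrive at
(\ref{shor}). Thus the Shor recursion expresses the fact that $\D$ commutes
with $\nabla$. The second relation in (\ref{two}) is the one that passes from
$k$ to $k+1$, and the next section is devoted to its effect on the zeros.

\section{The Zeros}

Let $\M$ be the set of nonzero real polynomials whose zeros are real, simple,
and at least $1$ apart from each other. The {\em gaps} of a list
$\tau_0\leq\cdots\leq\tau_m$ are the numbers $\tau_{i+1}-\tau_i$. We first
prove a statement which is stronger than we need, since the order $m$ is
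arbitrary.

\begin{thm}\label{thm-dd}
Let $m\geq1$, and let $\tau_0\leq\cdots\leq\tau_m$ have all gaps at most $1$.
If $f\in\M$ has degree $N\geq m$ and a positive leading coefficient, then
\[ f_\tau\in\M\quad\mbox{and}\quad f_\tau\prec f_{\tau\setminus\tau_i}
\quad(0\leq i\leq m). \]
\end{thm}

The case $\tau=(0,0)$ is the theorem of Riesz, and the case $m=1$ is
contained in \cite{BKS}. Note that the nodes may spread over an interval of
length $m$. Theorem \ref{thm-chap}(b) will show that the bound on the gaps
cannot be enlarged.

We use three elementary facts about a pair $g\prec f$. First,
$\im\,(f/g)>0$ in the upper half-plane. Second, $g(\xi)/f'(\xi)\geq0$ at every
simple zero $\xi$ of $f$. Third, $g\prec f+cg$ for every real $c$, and
strictness is preserved. Interlacing also passes to limits when the degrees
do not drop. The class $\M$ is related to the upper half-plane in the
following way.

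\begin{lem}\label{lem-M}
Let $f$ be a real polynomial of degree $N\geq1$ with real zeros
$x_1,\ldots,x_N$.
\begin{description}
\item[(a)] If $f\in\M$, then there are $c_j\geq0$, not all zero, such that
\[ f(x)-f(x-1)=\sum_{j=1}^Nc_j\,\frac{f(x)}{x-x_j}. \]
\item[(b)] If $\im\,(f(x-1)/f(x))>0$ whenever $\im x>0$, then $f\in\M$.
\end{description}
\end{lem}

{\em Proof.} (a) By Lagrange interpolation, the identity holds with
\[ c_j=-\frac{f(x_j-1)}{f'(x_j)}
=\prod_{i\neq j}\Bigl(1-\frac1{x_j-x_i}\Bigr)\geq0 . \]
The left hand side is nonzero, so some $c_j$ is positive.

(b) For $\im x>0$, let $\theta_j(x)\in(0,\pi)$ be the argument of
$(x-x_j-1)/(x-x_j)$. This is the angle under which $[x_j,x_j+1]$ is seen
from $x$. The sum of the $\theta_j(x)$ is continuous and tends to $0$ as
$x\to i\infty$. By assumption it never equals $\pi$, so it is always less
than $\pi$. If two of the intervals $(x_j,x_j+1)$ had a common point, then
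two of the angles would tend to $\pi$ as $x$ approached that point. Hence
these intervals are disjoint. \qed

\vskip 2mm
{\em Proof of Theorem \ref{thm-dd}.} We use induction on $m$. For a list
$\alpha$ of $m$ nodes with gaps at most $1$, we may assume that
$f_\alpha\in\M$. When $m=1$ this is clear, as $f_\alpha$ is a translate of
$f$. There is nothing to prove if $N=m$, so let $N>m$.

\vskip 2mm\noindent
{\em Step 1. The interlacing.} Call a list $\tau$ of $m+1$ nodes {\em good}
if $f_\tau$ strictly interlaces $f_{\tau\setminus\tau_i}$. By (\ref{dd1}),
this does not depend on $i$. Goodness is an open condition, and it is
invariant under a common translation of the nodes. A list of equal nodes is
good by Rolle's theorem.

Let $L$ be the supremum of all $\ell\in[0,1]$ such that every list with gaps
at most $\ell$ is good. The lists with $\tau_0=0$ and gaps at most $\ell$ form
a compact set, so $L>0$. By continuity,
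\begin{equation}\label{weak}
f_\tau\prec f_{\tau\setminus\tau_i}\quad
\mbox{whenever the gaps of $\tau$ are at most $L$.}
\end{equation}
It remains to show that $L=1$. Suppose that $L<1$. We shall prove that every
list with gaps at most $L$ is good. By compactness the same then holds for
some $\ell>L$, which is a contradiction.

Let $G$ be the convex set of weakly increasing lists of $m$ nodes with gaps
at most $L$. For $\alpha\in G$, let $\xi_1(\alpha)<\cdots<\xi_d(\alpha)$ be
the zeros of $f_\alpha$, where $d=N-m+1$. They are at least $1$ apart, and
they depend smoothly on $\alpha$.

\vskip 2mm\noindent
{\em Claim 1.} If $\alpha,\beta\in G$ and $\alpha\leq\beta$ componentwise,
then $\xi_j(\beta)\leq\xi_j(\alpha)$.

\vskip 1mm
The list $\alpha\cup\alpha_i$ has gaps at most $L$, so
$f_{\alpha\cup\alpha_i}\prec f_\alpha$ by (\ref{weak}). In view of
(\ref{dd2}),
\[ \frac{\partial\xi_j}{\partial\alpha_i}
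=-\frac{f_{\alpha\cup\alpha_i}(\xi_j)}{f_\alpha'(\xi_j)}\leq0 \]
throughout $G$. We integrate along the segment from $\alpha$ to $\beta$.

\vskip 2mm
Now let $\tau$ have gaps at most $L$. We may suppose that $\tau_0<\tau_m$.
Put $\alpha=(\tau_0,\ldots,\tau_{m-1})$ and $\beta=(\tau_1,\ldots,\tau_m)$.

\vskip 2mm\noindent
{\em Claim 2.} For every $j$, we have
$\xi_j(\alpha)-1<\xi_j(\beta)<\xi_j(\alpha)$.

\vskip 1mm
Componentwise, $\alpha\leq\beta\leq\alpha+L$. Adding $L$ to all nodes moves
each zero by $-L$, so Claim 1 gives
\[ \xi_j(\alpha)-L\leq\xi_j(\beta)\leq\xi_j(\alpha). \]
This proves the first inequality. Suppose that
$\xi_j(\beta)=\xi_j(\alpha)=\eta$. For $\tau_0\leq u\leq\tau_m$, let
$\gamma(u)$ be the increasing rearrangement of
$(\tau_1,\ldots,\tau_{m-1},u)$. Then $\gamma(u)\in G$ and
$\alpha\leq\gamma(u)\leq\beta$. By Claim 1, $\xi_j(\gamma(u))=\eta$, and hence
\[ f[\eta+\tau_1,\ldots,\eta+\tau_{m-1},\eta+u]=0
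\qquad(\tau_0\leq u\leq\tau_m). \]
But the left hand side is a polynomial in $u$ of exact degree $N-m+1$. This
contradiction proves the claim.

\vskip 2mm
Since the zeros of $f_\alpha$ are at least $1$ apart, Claim 2 yields
\[ \xi_1(\beta)<\xi_1(\alpha)<\xi_2(\beta)<\cdots<\xi_d(\beta)<\xi_d(\alpha). \]
So $f_\beta$ alternates strictly in sign at the $d$ zeros of $f_\alpha$. By
(\ref{dd1}), the same is true of
$f_\tau=(f_\beta-f_\alpha)/(\tau_m-\tau_0)$. As $f_\tau$ has degree $d-1$, it
strictly interlaces $f_\alpha$. Thus $\tau$ is good, and we conclude that
$L=1$. The interlacing is now established for all $f$ in the theorem.

\vskip 2mm\noindent
{\em Step 2. The spacing.} Here we adapt the device of \cite{BKS}, which is
to commute the operator with multiplication by a linear factor. Let
$x_1,\ldots,x_N$ be the zeros of $f$, and put $g_j=f/(x-x_j)$. Then
$g_j\in\M$ has degree $N-1\geq m$, so Step 1 gives
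$(g_j)_\tau\prec(g_j)_{\tau\setminus\tau_0}$. By (\ref{dd3}),
\[ \frac{f_\tau}{(g_j)_\tau}
=x-x_j+\tau_0+\frac{(g_j)_{\tau\setminus\tau_0}}{(g_j)_\tau}. \]
For $\im x>0$, the right hand side has a positive imaginary part. Therefore
$f_\tau$ has only real zeros, and $\im\,((g_j)_\tau/f_\tau)<0$ in the upper
half-plane. Applying the divided difference to the identity in Lemma
\ref{lem-M}(a), we get
\[ \frac{f_\tau(x-1)}{f_\tau(x)}
=1-\sum_{j=1}^Nc_j\,\frac{(g_j)_\tau(x)}{f_\tau(x)} . \]
This has a positive imaginary part for $\im x>0$. By Lemma \ref{lem-M}(b),
$f_\tau\in\M$. \qed

\vskip 2mm
We can now return to the polynomials of Section 1.

\vskip 2mm
{\em Proof of Theorem \ref{thm-chap}.} (a) If $h=0$, the hypothesis forces
$z=t=0$. Then $Q_{n,k}$ is a multiple of a power of $x$, and the assertions
are clear. Otherwise, $Q_{n,k}$ is homogeneous in $x,z,t$, so we may rescale
by $h$ and assume that $h=1$. Then
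\[ (2z+t)(z+2t)=(1+z)(2-z), \]
and the hypothesis becomes $-1\leq z\leq2$. This is precisely the condition
that the nodes $0,-z,-1$ of $\D$, arranged in increasing order, have gaps at
most $1$. Since $p_{n+k-1}\in\M$, Theorem \ref{thm-op} and $k$ applications
of Theorem \ref{thm-dd} show that $Q_{n,k}\in\M$.

Next take $f=Q_{n+1,k}$. Deleting the node $-z$ from $\D$ gives
$\D f\prec\nabla f$ when $\deg f\geq2$. Deleting either node from $\nabla$
gives $\nabla f\prec f(x)$ and $\nabla f\prec f(x-1)$. By (\ref{two}), these
are the relations
\begin{equation}\label{three}
Q_{n,k+1}\prec Q_{n,k},\qquad Q_{n,k}(x)\prec Q_{n+1,k}(x),\qquad
Q_{n,k}(x)\prec Q_{n+1,k}(x-1).
\end{equation}

(b) As power series in $D$, we have
\begin{align*}
\D&=\frac{D^2}2\Bigl(1-\frac{z+h}3D+\frac{z^2+zh+h^2}{12}D^2-\cdots\Bigr),\\
\nabla&=D\Bigl(1-\frac h2D+\frac{h^2}6D^2-\cdots\Bigr).
\end{align*}
Hence $\D=\frac12U\nabla^2$, where $U=\exp(aD+bD^2+\cdots)$ and
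\[ a=\frac{z+2t}3,\qquad
b=\frac{z^2-zh+h^2}{36}-\frac{h^2}{12}=-\frac{(2z+t)(z+2t)}{36}. \]
Since $\nabla^{2k}p_{d+2k}$ is a positive multiple of $p_d$, Theorem
\ref{thm-op} shows that $Q_{k+d+1,k}$ is a positive multiple of $U^kp_d$. For
fixed $d$ and $k\to\infty$, we have the coefficientwise limit
\[ k^{-d/2}\,(U^kp_d)(\sqrt k\,x-ka)\longrightarrow e^{bD^2}x^d, \]
because the rescaling turns $kD^j$ into $k^{1-j/2}D^j$. By hypothesis $b>0$,
so the limit is a Hermite polynomial of imaginary argument. Its zeros are
simple and lie on the imaginary axis, and at least $d-1$ of them are not
real. The assertion follows by continuity of the zeros. \qed

\vskip 2mm
{\em Proof of Theorem \ref{thm-ram}.} Take $z=1$ and $t=0$. Write the zeros
of $Q_{n,k}(x)$ as $-r_1>-r_2>\cdots>-r_{n-1-k}$. For $k=0$ we have $r_j=j$.
By the first relation in (\ref{three}) and induction on $k$,
\begin{equation}\label{bounds}
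j\leq r_j\leq j+k .
\end{equation}
So the zeros lie in $[-(n-1),-1]$. Under the substitution (\ref{sub}), this
interval becomes $[1,n-1]$, and the first and third relations in
(\ref{three}) become the two relations of the theorem. \qed

\section{The Distribution of the Zeros}

In this section $z=1$ and $t=0$. Let
\[ \nu_{n,k}=\frac1n\sum_{j=1}^{n-1-k}\delta_{r_j/n}, \]
where the $r_j$ are as in (\ref{bounds}). This is a measure on $[0,1]$. For
$k=0$ it tends to Lebesgue measure. The following theorem describes how it
changes when a positive proportion of the edges is improper.

\begin{thm}\label{thm-limit}
Let $n\to\infty$ and $k/n\to\rho$, where $0<\rho<1$. Then $\nu_{n,k}$
converges weakly to a measure $\nu$ on $[0,1]$ of total mass $1-\rho$, which
has a density bounded by $1$. It is the unique such measure whose transform
$s=\int(\xi+u)^{-1}d\nu(u)$ satisfies, for all $\xi>0$,
\begin{equation}\label{law}
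\xi=\frac{1+\rho}{e^s-1}-\frac{\rho s}{e^s-1-s}.
\end{equation}
\end{thm}

{\em Proof.} Let $\nu$ be the limit along any convergent subsequence. It has
mass $1-\rho$, and it is dominated by Lebesgue measure because the $r_j$ are
at least $1$ apart. By (\ref{three}), the zeros of $Q_{n+1,k}$ and of
$Q_{n+1,k-1}$ lead to the same limit $\nu$. Let $f$ be either of these two
polynomials, fix $\xi>0$, and put $x=n\xi$. Then $f'/f$ tends to $s>0$
uniformly on $[x-1,x]$. By (\ref{ramop}),
\[ \frac{\nabla f(x)}{f(x)}\to A=1-e^{-s},\qquad
\frac{\D f(x)}{f(x)}\to B=1-e^{-s}-se^{-s}, \]
and $A,B>0$. According to (\ref{two}), at the point $x$ we have
\[ \frac{(n+k)Q_{n,k}}{Q_{n+1,k}}\to A,\qquad
\frac{(n+k-1)Q_{n,k-1}}{Q_{n+1,k-1}}\to A,\qquad
\frac{kQ_{n,k}}{Q_{n+1,k-1}}\to B. \]
Divide the relation $Q_{n+1,k}=(x+n)Q_{n,k}+(n+k-1)Q_{n,k-1}$ by $nQ_{n,k}$
and pass to the limit. The result is
\[ \frac{1+\rho}A=\xi+1+\frac{\rho A}B, \]
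which is (\ref{law}). The right hand side of (\ref{law}) has a simple pole at
$s=0$, with residue $1-\rho\neq0$, so it is injective near $0$. Since $s\to0$
as $\xi\to\infty$, the equation determines $s$ for all large $\xi$, and hence
it determines $\nu$. Thus all subsequences have the same limit. \qed

\vskip 2mm
Finally, we translate our results back into the language of trees. Choose $T$
uniformly from $\mathcal{T}_{n+1,k}$, and let $X_{n,k}=\deg_T(1)-1$.

\begin{cor}\label{cor-trees}
The random variable $X_{n,k}$ is distributed as a sum of $n-1-k$ independent
Bernoulli variables, the $j$-th having a mean between $1/(j+k+1)$ and
$1/(j+1)$. For $k\leq n-2$, we have in the stochastic order
\[ X_{n,k+1}\leq X_{n,k}\leq X_{n,k+1}+1. \]
If $n\to\infty$ and $k=o(n)$, then $X_{n,k}$ is asymptotically normal.
\end{cor}

{\em Proof.} By (\ref{trees}), the probability generating function of
$X_{n,k}$ is $\prod_j(x+r_j)/(1+r_j)$. So the means are $q_j=1/(1+r_j)$, and
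(\ref{bounds}) gives the stated range. If $q_j'$ are the means for $k+1$, then
$q_{j+1}\leq q_j'\leq q_j$ by (\ref{three}). Comparing the summands one by one
proves the stochastic inequalities. Since $q_j\leq1/2$, the variance of
$X_{n,k}$ is at least
\[ \frac12\sum_{j=1}^{n-1-k}\frac1{j+k+1}\geq\frac12\log\frac{n+1}{k+2}. \]
This tends to infinity when $k=o(n)$, and Lyapunov's central limit theorem
applies. \qed

\section{Open Problems}

Our method gives the zeros in $x$. It does not settle the questions of total
positivity in the variable $y$ for Chapoton's polynomials. It also relies on
the special coefficient $n+k-2$ in (\ref{chap}), and we have not been able to
treat a general affine coefficient.

\begin{problem}
Let $T_{0,k}=\delta_{k,0}$ and
\[ T_{n,k}=(x+\alpha n+\beta k)\,T_{n-1,k}
+(\alpha'n+\beta'k+\gamma')\,T_{n-1,k-1}. \]
For which parameters do all the nonzero polynomials $T_{n,k}$ have only real
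zeros in $x$?
\end{problem}

Theorem \ref{thm-chap} answers this question for $\alpha'=\beta'=1$ and
$\gamma'=-1$. In that case the condition is
$(\alpha+\beta)(2\alpha-\beta)\geq0$.

Theorem \ref{thm-limit} does not exclude a few zeros far from the others.

\begin{problem}
Do $r_1/n$ and $r_{n-1-k}/n$ converge to the endpoints of the support of
$\nu$?
\end{problem}

The first relation in (\ref{two}) is, for $t=0$, the identity proved by the
bijections of Chen and Guo \cite{CG}. We know the second one only
algebraically.

\begin{problem}
Find a bijective proof of the relation
\[ (k+1)Q_{n,k+1}(x)=(n+k)Q_{n,k}(x)-Q_{n+1,k}'(x-1), \]
and an operation on trees which realizes the stochastic inequalities of
Corollary \ref{cor-trees}.
\end{problem}

\end{document}
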